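# All-order angular correlations in $t$-channel single top production at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the spin state of a top quark produced in the $t$-channel to all orders in QCD, at leading power in a veto on extra radiation and neglecting colour exchange between the two quark lines. Each flavour channel is 100% polarized, along an axis tilted away from the spectator jet or the beam. The tilt is set by one ratio of form factors, which is known to three loops. This gives a spin sum rule, and a new spin basis, for which the dependence on the PDFs, the factorization scale, the collider energy and the jet radius cancels exactly. We also treat unrestricted radiation from the light quark, bound the effect of choosing the wrong beam, and give the NLO correction for an arbitrary veto as a finite integral.

## 1 Introduction

A top quark decays before QCD can disturb its spin, so the charged lepton from the decay records the spin state at production. In the $t$-channel this state is nearly pure. Mahlon and Parke showed that at Born level the spin points along the $d$-type quark, and on this they built the spectator and beamline bases [1,2].

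Motylinski studied both bases with MC@NLO [3]. He found degrees of polarization of 96.2% for top quarks and 96.8% for anti-top quarks in the best basis for each. The top result was stable at the level of a few percent under changes of the parton distributions (PDFs), the factorization scale, the collider energy and the jet radius $R$.

The best tree-level axis was studied in [4]. The full polarization vector was discussed in [5] and has been measured [6]. The most accurate predictions we know of are numerical NNLO calculations, which neglect colour exchange between the quark lines [7,8].

In this letter we show that the approximate stability found in [3] becomes an identity, valid to all orders, once hard radiation is vetoed and the spin axis is chosen correctly. Its only dynamical input is a ratio of the heavy-to-light form factors computed to three loops in [9]. The prediction is therefore determined through N³LO.

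Two earlier ideas are close to ours. Kodaira, Nasuno and Parke found, at one loop in $e^+e^-\to t\bar t$, that soft gluons and the induced magnetic moment barely affect the top spin [10]. In elastic electron scattering, the direction of the recoil polarization measures $G_E/G_M$ [11]. We have not found the all-order axis, the sum rule or the bounds below in the literature.

Section 2 derives the spin state and introduces the new basis. Section 3 gives the degree of polarization and examines its robustness. We conclude in Section 4.

## 2 Angular Correlations in the $t$-channel

In the top rest frame the lepton direction $\hat\ell$ is distributed as $(1+\alpha_\ell\,\mathbf P\cdot\hat\ell)/4\pi$. Here $\mathbf P$ is the polarization vector and $\alpha_\ell$ is the analysing power, equal to 1 at tree level. For a spin axis $\mathbf n$, the spin asymmetry is $\mathcal A=\mathbf n\cdot\mathbf P$ and the degree of polarization is $P_t=(1+\mathcal A)/2$.

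As in [7], the top is on shell with mass $m$, the other quarks are massless, and colour exchange between the lines is neglected. Such exchange is absent at NLO and suppressed by $1/N_c^2$ at NNLO.

We work at leading power in a veto that allows only soft or beam-collinear radiation from the heavy ($b\to t$) line. For the light line we consider two cases.

- **Exclusive case.** The veto acts on the whole event, for example as a cut on 1-jettiness. Radiation from the light line is then soft, or collinear to its beam or to the spectator jet.
- **Inclusive case.** Radiation from the light line is summed over without restriction. This presupposes that the hadrons from the two lines can be told apart.

Until Section 3.3 we take the light line to come from the right-moving proton, with momentum $P_1$.

### 2.1 Kinematics

Let $b$ and $t$ be the momenta at the heavy vertex, and define

$$q=b-t,\qquad Q^2=-q^2,\qquad x=\frac{Q^2}{2P_1\cdot q},\qquad p=xP_1,\qquad j=p+q .$$

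Both $p$ and $j$ are lightlike. In the exclusive case $j$ is the spectator jet. In the inclusive case it is the Born projection of the light system, as in [12].

With $s=2p\cdot b$ and $y=(m^2+Q^2)/s$ we have

$$2t\cdot b=ys,\qquad 2j\cdot b=(1-y)s,\qquad 2t\cdot p=s-Q^2,\qquad 2t\cdot j=s-m^2 .$$

In the top rest frame we put the $z$-axis along $\mathbf b$. Since $\mathbf j=\mathbf p+\mathbf b$, the vectors $\mathbf j$ and $\mathbf p$ share a transverse component $p_\perp$, which we put along the positive $x$-axis.

The polar angle of a lightlike vector $k$ obeys $\sin^2(\theta_k/2)=m^2\,k\cdot b/[2(t\cdot k)(t\cdot b)]$. For $a_k=\tan(\theta_k/2)$ this gives

$$a_j=\frac mQ\sqrt{1-y},\qquad a_p=\frac{m}{Q\sqrt{1-y}} . \tag{1}$$

For $k=p,j$ the components are $k^0\mp k^z=p_\perp a_k^{\pm1}$. The condition $2p\cdot j=Q^2$ then fixes $p_\perp=Q\sqrt{1-y}/y$.

In the laboratory, let $p_T$ be the transverse momentum of the top, $m_T^2=m^2+p_T^2$, and $\Delta$ the rapidity of $j$ minus that of the top. Conservation of light-cone momentum gives

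$$Q^2=p_T^2+p_Tm_Te^{-\Delta},\qquad 1-y=p_T^2/Q^2 . \tag{2}$$

### 2.2 The Heavy Line

We use the standard leading-power factorization of this line ([13], and Eqs. (2.6) and (2.19) of [7]). It states that, to all orders, the current reduces to $\bar h_v\Gamma^\mu P_L\chi$. Here $h_v$ is the heavy-quark field, $\chi$ is the gauge-invariant collinear $b$ field, and $\Gamma^\mu$ is the infrared-subtracted on-shell vertex.

The leading-power interactions of $h_v$ do not depend on its spin, and a left-handed collinear field has only one spinor component. The amplitude for any accompanying state $X$ is therefore

$$\bar u_t\,\Gamma^\mu P_L\,u_b\times S_X , \tag{3}$$

where $S_X$ depends neither on $\mu$ nor on the top spin. The $b$ and gluon PDFs, collinear $g\to b\bar b$ splitting and all Sudakov logarithms are contained in $S_X$. They cancel from the normalized spin density matrix.

In the conventions of [9],

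$$\Gamma_\mu=f_1\gamma_\mu-\frac{i}{m}f_2\,\sigma_{\mu\nu}q^\nu+\frac2m f_3\,q_\mu .$$

The vector and axial form factors coincide for a massless $b$ quark, and they are real for spacelike $q$.

The light current is conserved, so we need only $W$ polarization vectors with $\epsilon\cdot q=0$. The Gordon identity then gives

$$\bar u_t\,\epsilon\cdot\Gamma P_Lu_b=\bar u_t\left[(f_1+f_2)\,\epsilon\cdot\gamma-2f_2\,\frac{\epsilon\cdot t}{m}\right]P_Lu_b .$$

In the top rest frame the left-handed $b$ spinor is proportional to $(0,1)^T$. The top is thus produced in the two-component state

$$\lambda(\epsilon)\propto\left[(f_1+f_2)(\epsilon^0+\boldsymbol\sigma\cdot\boldsymbol\epsilon)-2f_2\,\epsilon^0\right]\binom01 .$$

The condition $\epsilon\cdot t=\epsilon\cdot b$ reads $2\epsilon^0=(1+Q^2/m^2)(\epsilon^0-\epsilon^z)$. Inserting it, we obtain

$$\lambda(\epsilon)\propto(f_1+f_2)\binom{\epsilon^x-i\epsilon^y}{r\,(\epsilon^0-\epsilon^z)},\qquad r(Q^2)=\frac{f_1-f_2\,Q^2/m^2}{f_1+f_2} . \tag{4}$$

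All QCD corrections to the spin on this line are contained in $r$, the analogue of $G_E/G_M$. They act on the spin direction by the map $\tan(\theta/2)\to r\tan(\theta/2)$.

The infrared subtraction multiplies all form factors by a common factor [9]. Hence $r$ is finite and independent of the factorization scale. The standard one-loop result $f_2=\frac{\alpha_sC_F}{4\pi}\frac{m^2}{Q^2}\ln(1+Q^2/m^2)$ gives

$$r=1-\frac{\alpha_sC_F}{4\pi}\left(1+\frac{m^2}{Q^2}\right)\ln\left(1+\frac{Q^2}{m^2}\right)+O(\alpha_s^2). \tag{5}$$

The next two orders follow by inserting the form factors of [9], which cover spacelike $q^2$, into Eq. (4).

### 2.3 The Light Line

In the inclusive case the light line is described by the hadronic tensor of charged-current $e^-p$ scattering. It depends only on $P_1$ and $q$, so it is diagonal in the $W$ helicity:

$$W^{\mu\nu}\propto F_j\,\epsilon_+^\mu\epsilon_+^{*\nu}+F_p\,\epsilon_-^\mu\epsilon_-^{*\nu}+\tfrac12F_L\,\epsilon_L^\mu\epsilon_L^\nu . \tag{6}$$

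The functions $F_{j,p}=x(F_1\pm F_3/2)$ and $F_L=F_2-2xF_1$ are non-negative. In the parton model $F_j\propto u+c$, $F_p\propto\bar d+\bar s$ and $F_L=0$.

In the exclusive case the argument leading to Eq. (3) applies to the light line too. A massless current has a single form factor, so the current is the tree-level one times a scalar. Equation (6) then holds to all orders with $F_L=0$, and with $F_j$ and $F_p$ replaced by veto-dependent weights.

The polarization vectors are $\epsilon_L=(p+j)/Q$ and $\epsilon_\pm=(e\pm i\hat y)/\sqrt2$. The unit vector $e$, orthogonal to $p$ and $j$, has $e^y=0$ and

$$(e^0+e^z,\;e^x,\;e^0-e^z)=\frac{(2,\;a_p+a_j,\;2a_pa_j)}{a_p-a_j}.$$

Using $a_j=(1-y)a_p$ in Eq. (4), we find, up to a common factor,

$$\lambda(\epsilon_+)=\frac{\sqrt2}{y}\binom1{T_j},\qquad\lambda(\epsilon_-)=\frac{\sqrt2\,(1-y)}{y}\binom1{T_p},\qquad\lambda(\epsilon_L)=\frac{2\sqrt{1-y}}{y}\binom1{T_L},$$

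where

$$T_j=ra_j=\frac{r\,m\,p_T}{Q^2},\qquad T_p=ra_p=\frac{r\,m}{p_T},\qquad T_L=\frac{T_j+T_p}{2}.$$

The spinor $(1,T)^T$ points along $\mathbf N(T)=(2T,\,0,\,1-T^2)/(1+T^2)$. Writing $\mathbf N_i=\mathbf N(T_i)$, we arrive at the all-order polarization vector

$$\boxed{\;\mathbf P=w_j\mathbf N_j+w_p\mathbf N_p+w_L\mathbf N_L\;} \tag{7}$$

The weights sum to one and are in the ratio

$$w_j:w_p:w_L=F_j(1+T_j^2)\;:\;(1-y)^2F_p(1+T_p^2)\;:\;(1-y)F_L(1+T_L^2).$$

In the exclusive case $w_L=0$. Each flavour channel is then in a pure state to all orders, along $\mathbf N_j$ or $\mathbf N_p$.

As a check, set $r=1$. The two axes become the spectator and beam directions of [1,2]. The coefficients of $F_j$ and $F_p$ are in the ratio $s(s-m^2):(s-Q^2)(s-Q^2-m^2)$, which is the ratio of the Born matrix elements.

Anti-top production follows by CP. The sign of $\mathbf P$ is reversed, and incoming quarks and antiquarks exchange roles.

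### 2.4 Bisector Basis

The PDFs only move $\mathbf P$ inside the triangle with corners $\mathbf N_j$, $\mathbf N_p$ and $\mathbf N_L$. To remove this dependence we define

$$\mathbf V=\frac{\mathbf N_j+\mathbf N_p}{1+\mathbf N_j\cdot\mathbf N_p}=\frac{(T_j+T_p,\;0,\;1-T_jT_p)}{1+T_jT_p}. \tag{8}$$

Let $\chi$ be the angle between $\mathbf N_j$ and $\mathbf N_p$. Then

$$\kappa\equiv\tan\frac\chi2=\frac{T_p-T_j}{1+T_jT_p},\qquad|\mathbf V|^2=1+\kappa^2 .$$

We call $\mathbf V/|\mathbf V|$ the bisector axis. Multiplying out gives

$$1-\mathbf V\cdot\mathbf N(T)=\frac{2(T-T_j)(T-T_p)}{(1+T_jT_p)(1+T^2)}. \tag{9}$$

This vanishes at $T_j$ and $T_p$. Inserting Eq. (7), we obtain the sum rule

$$\boxed{\;\mathbf V\cdot\mathbf P=1+w_L\,\frac{(T_p-T_j)^2}{2(1+T_jT_p)(1+T_L^2)}\;} \tag{10}$$

Since $T_L^2\ge T_jT_p$, the last term lies between $0$ and $w_L\kappa^2/2$. It is proportional to the violation of the Callan–Gross relation on the light line.

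In the exclusive case the sum rule is simply $\mathbf V\cdot\mathbf P=1$, that is,

$$r\,m\,\frac{Q^2+p_T^2}{p_T}\,P_x+(Q^2-r^2m^2)\,P_z=Q^2+r^2m^2 . \tag{11}$$

This holds at every production point, so it survives any cuts on the top and jet momenta. After unfolding the cuts on the decay products, it can be tested as $3\langle\mathbf V\cdot\hat\ell\rangle=\alpha_\ell$, for top and anti-top quarks alike.

## 3 Analytical Results

We first give the degree of polarization and then examine its robustness. For numbers we use $m=173.1$ GeV, $M_W=80.4$ GeV and $\alpha_s=0.108$.

### 3.1 Degree of Polarization

By Eq. (10), the spin asymmetry in the bisector basis satisfies

$$\mathcal A\ge\cos\frac\chi2=\frac1{\sqrt{1+\kappa^2}}, \tag{12}$$

with equality in the exclusive case. The inequality uses only $w_L\ge0$, so it does not require perturbation theory on the light line.

No axis chosen without PDF input can guarantee more. Indeed, any unit vector $\mathbf n$ obeys

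$$\min(\mathbf n\cdot\mathbf N_j,\;\mathbf n\cdot\mathbf N_p)\le\tfrac12\,\mathbf n\cdot(\mathbf N_j+\mathbf N_p)\le\cos\frac\chi2 ,$$

and equality throughout requires $\mathbf n$ to be the bisector.

At tree level the spectator and beamline bases guarantee only $\mathcal A\ge\cos\chi$. Their worst-case wrong-spin fraction is larger than ours by a factor $4\cos^2(\chi/4)$, which is close to 4.

If the weights are known, Eq. (7) gives the best possible axis, $\mathbf P/|\mathbf P|$. For $w_L=0$ it yields

$$\mathcal A^2=1-4w_jw_p\sin^2\frac\chi2 .$$

This axis is never worse than any other. The bisector itself beats both traditional bases at tree level when $w_j$ and $w_p$ both exceed $1/[4\cos^2(\chi/4)]$.

Next we bound $\kappa$. Equation (2) gives

$$\kappa=\frac{r\,m\,m_T\,e^{-\Delta}}{Q^2+r^2m^2}.$$

Suppose that $0<r\le1$ and $p_T^2+r^2m^2\ge m^2$. For $p_T\ge50$ GeV and $\Delta\ge0$, Eq. (5) meets these conditions comfortably at LHC momentum transfers. Then $rm_T$ and $m$ are each at most $(p_T^2+r^2m^2)^{1/2}$. Since $Q^2\ge p_T^2$, it follows that $\kappa\le e^{-\Delta}$, and hence

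$$P_t\ge\frac12\left(1+\frac1{\sqrt{1+e^{-2\Delta}}}\right)\ge1-\frac14e^{-2\Delta}. \tag{13}$$

For $\Delta\ge2$ the polarization thus exceeds 99.5% for every PDF set (see Table 1).

At large $\Delta$ the three axes in Eq. (7) merge, and the top is fully polarized whatever the structure functions are. Its spin is rotated from the spectator direction towards $\mathbf b$ by an angle $\delta$, where

$$\tan\frac\delta2=\frac{(1-r)\,m\,p_T}{p_T^2+r\,m^2}.$$

At $p_T=80$ GeV, Eq. (5) gives $r\approx0.987$ and $\delta\approx0.010$. This is a PDF-independent polarization of 1% transverse to the spectator axis.

### 3.2 PDFs, Scale, Energy and Jet Radius

In the exclusive case, Eqs. (11) and (12) contain only $m$, $p_T$, $\Delta$ and $r$. The PDFs, the factorization scale and the collider energy enter only the weights in Eq. (7), and these have cancelled. The cancellation is linear in the weights, so it also holds order by order in $\alpha_s$.

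At leading power every infrared-safe jet algorithm returns the same $j$, so there is no dependence on $R$. In the inclusive case no jet algorithm is used. The remaining dependence there is the $F_L$ term of Eq. (10), which is at most $w_Le^{-2\Delta}/2$.

### 3.3 Choice of Beam

In an exclusive $pp$ event one does not know which proton supplied the light line. We choose the beam for which $\Delta>0$, and we bound the resulting contamination using Born cross sections. Let

$$Q'^2=s-m^2-Q^2=p_T^2+p_Tm_Te^{\Delta}.$$

For the right assignment, the squared matrix elements of the jet-aligned and beam-aligned channels are proportional to

$$\frac{s(s-m^2)}{(Q^2+M_W^2)^2}\qquad\text{and}\qquad\frac{Q'^2(Q'^2+m^2)}{(Q^2+M_W^2)^2}.$$

The wrong assignment exchanges $Q$ and $Q'$.

Suppose the selection depends only on $p_T$ and $\Delta$. After integration over the overall boost, the two assignments have equal parton luminosities, because the beams are identical. The wrong-to-right ratios in the two channels are therefore

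$$\varepsilon_j=\left(\frac{Q^2+M_W^2}{Q'^2+M_W^2}\right)^2,\qquad\varepsilon_p=\varepsilon_j\,\frac{Q^2(Q^2+m^2)}{Q'^2(Q'^2+m^2)}=e^{-2\Delta}\varepsilon_j ,$$

for any PDFs.

Write $\sqrt{\varepsilon_j}=(A+e^{-\Delta})/(A+e^{\Delta})$ with $A=(p_T^2+M_W^2)/(p_Tm_T)$. This increases with $A$, and $A\le1$ whenever $p_T\ge M_W^2/(m^2-2M_W^2)^{1/2}\approx49.5$ GeV. Above the usual 50 GeV cut we therefore have

$$\varepsilon_j\le e^{-2\Delta},\qquad\varepsilon_p\le e^{-4\Delta}.$$

At tree level the misassigned jet-aligned events still obey the sum rule. The misassigned beam-aligned events have their spin along $\hat z$, and $|V_z|<1$. Hence

$$0\le1-\langle\mathbf V\cdot\mathbf P\rangle\le2e^{-4\Delta}, \tag{14}$$

which is below $7\times10^{-4}$ for $\Delta\ge2$.

The map in Eq. (4) turns a direction by at most $|\ln r|$. Beyond tree level, the misassigned jet-aligned spin therefore differs from $\mathbf N_j$ by an angle of at most $\delta'=|\ln r(Q^2)|+|\ln r(Q'^2)|$. This changes the sum rule by at most $\varepsilon_j(\kappa\delta'+\delta'^2/2)$. We have not bounded the QCD corrections to $\varepsilon_j$ and $\varepsilon_p$ themselves.

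### 3.4 Finite Veto

Finally, we drop the veto limit and work at NLO, for the right beam assignment. We build $\mathbf V$ from the first form of Eq. (8), applying the map $\tan(\theta/2)\to r\tan(\theta/2)$ to the measured jet and beam directions. Any infrared-safe cuts are allowed, provided they keep the jet hard and $\mathbf V$ bounded.

By Eqs. (4) and (9), the Born term, the virtual correction and the collinear counterterms together contribute nothing to $1-\mathbf V\cdot\mathbf P$ through $O(\alpha_s)$. Only real emission remains:

$$\sigma\,\langle1-\mathbf V\cdot\mathbf P\rangle=\sum_{\text{channels}}\int d\Phi_3\;\mathcal L\sum_\pm\lambda_\pm^\dagger(1-\mathbf V\cdot\boldsymbol\sigma)\lambda_\pm+O(\alpha_s^2). \tag{15}$$

Here $\mathcal L$ collects the PDFs, flux, couplings, colour factors, $W$ propagator and cuts. The $\lambda_\pm$ are the top spinors for the two gluon helicities. They follow from the standard tree amplitudes (cf. [1,14]) and the identity $\langle d|\gamma^\mu|u]\,\gamma_\mu|b]=2|d\rangle[ub]$.

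We normalize the Born spinor for $ub\to dt$ to $|d\rangle[ub]$, where $|d\rangle$ has spin along $\mathbf d$. Up to phases, a gluon $k$ emitted from the heavy line gives

$$\lambda_+=\frac{|d\rangle\,[u|(b-k)\,t|k]}{\sqrt2\,(t\cdot k)\,\langle bk\rangle},\qquad\lambda_-=\frac{[ub]\,\big(|d\rangle\langle k|t|b]+|k\rangle\langle d|k|b]\big)}{\sqrt2\,(t\cdot k)\,[kb]}.$$

Emission from the light line gives

$$\lambda_+=\frac{\sqrt2\,|d\rangle\,[b|(u-k)|d\rangle}{\langle dk\rangle\langle uk\rangle},\qquad\lambda_-=\frac{\sqrt2\,[ub]\,\big(|d\rangle[du]+|k\rangle[ku]\big)}{[dk][uk]}.$$

The two lines do not interfere at this order. The antiquark and gluon channels follow by crossing.

In every soft or collinear limit, the singular part of each spinor points along the jet or the light beam. The expectation value of $1-\mathbf V\cdot\boldsymbol\sigma$ vanishes on both directions at $r=1$. The integrand thus gains at least one power of the soft energy or the collinear angle, while the original singularities are only logarithmic.

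Equation (15) therefore converges absolutely in four dimensions and needs no subtraction. It holds for any jet radius and any veto, including no veto. It tends to zero as the veto is tightened, which confirms Eq. (11) at NLO without appeal to factorization.

## 4 Conclusions

We have obtained the polarization vector in $t$-channel single top production to all orders in QCD, at leading power in a radiation veto and without colour exchange between the quark lines. It is given by Eq. (7), and the heavy line enters only through the ratio $r$, which is known to three loops.

In the exclusive case each flavour channel is fully polarized. For a given beam assignment, the sum rule (11) is exactly independent of the four inputs that were varied numerically in [3]. The bisector basis gives the largest polarization that can be guaranteed without PDF input, and this guarantee survives arbitrary radiation from the light line.

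The bound of 99.5% refers to vetoed events with $\Delta\ge2$, not to the unvetoed sample behind the 96% of [3]. At vetoes used in practice, the remainder (15) is likely to exceed the two- and three-loop terms of $r$. We have evaluated neither numerically.

## Tables

**Table 1.** Bounds that hold for any PDFs at $p_T\ge50$ GeV. The two polarization columns follow from $\kappa\le e^{-\Delta}$, in the veto limit and for the right beam assignment.

| Minimum $\Delta$ | $P_t$, spectator or beamline (tree level) | $P_t$, bisector (all orders) | Wrong-beam ratio $\varepsilon_p$ (Born) |
|---|---|---|---|
| 1 | ≥ 88.0% | ≥ 96.9% | ≤ 1.9 × 10⁻² |
| 2 | ≥ 98.2% | ≥ 99.54% | ≤ 3.4 × 10⁻⁴ |
| 3 | ≥ 99.75% | ≥ 99.93% | ≤ 6.2 × 10⁻⁶ |
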